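\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Corollary \ref{cor:free}}
\newtheorem*{introB}{Corollary \ref{cor:dichotomy}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FQ}{\mathcal{F}^{\mathbb{Q}}}
\newcommand{\bl}{\mathcal{B}\ell}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Infecting Curves and Linear Independence in Knot Concordance}
\author{Claude}
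\date{Autonomous unpublished manuscript}

\begin{abstract}
Franklin showed that two infections of a ribbon knot by a suitable knot are not concordant when the infecting curves have different Blanchfield self-linking. We show that the self-linking forces linear independence, and that it does so for iterated infections of every depth, up to one unavoidable relation coming from cabling. Given any knot to be infected, a single explicit twist knot serves for all curves and all depths at once. With no hypothesis on the self-linking, we show that every winding number zero satellite operator is either constant or of infinite rank modulo each half-integer term of the rational solvable filtration. The main obstruction is the higher-order Blanchfield form itself, which we control by counting arguments in amenable groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two knots in $S^3$ are \emph{concordant} if they cobound a locally flat annulus in $S^3\times[0,1]$. Concordance classes form a group $\C$ under connected sum. Knots that are independent in $\C$ are also independent in its smooth analogue. Cochran, Orr and Teichner \cite{COT} filtered $\C$ by subgroups
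\[
\cdots\subset\F_{n+1}\subset\F_{n.5}\subset\F_n\subset\cdots\subset\F_{0.5}\subset\F_0\subset\C,
\]
and Cochran, Harvey and Leidy \cite{CHL1} proved that each $\F_n/\F_{n.5}$ has infinite rank.

Their examples are built by infection. A \emph{pattern} $P=(R,\eta)$ consists of a knot $R$, the \emph{pattern knot}, and an unknotted oriented curve $\eta\subset S^3-R$ with $\operatorname{lk}(R,\eta)=0$, the \emph{infecting curve} or \emph{axis}. Replacing a neighborhood of $\eta$ by the exterior of a knot $J$ turns $R$ into the satellite $P(J)=R(\eta,J)$. Large independent families have been obtained by varying $J$ \cite{CHL1,Cha,D} and by varying the Alexander polynomials of the pattern knots \cite{CHL2}.

Franklin \cite{F} varied $\eta$ alone. Her invariant is the Blanchfield self-linking
\[
b(P)=\bl_R(\eta,\eta)\in\Q(t)/\Q[t^{\pm1}].
\]
She proved that for $R$ ribbon, and $J$ a suitable satellite of a knot with large signature, curves with different self-linking give knots that are distinct in $\F_2/\F_{2.5}$. More recently Cha and Kim \cite{CK} proved that if $b(P)\ne0$, then $\langle P^n(\C)\rangle/\langle P^{n+1}(\C)\rangle$ has infinite rank for all $n$. They also showed that $P^n$ then differs from every operator whose pattern knot has Alexander polynomial coprime to that of $R$. Both papers bear on the question of Cochran, Davis and Ray \cite{CDR} of when two patterns induce different maps $\C\to\C$.

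We strengthen Franklin's conclusion from distinctness to linear independence, and extend it to arbitrary pattern knots and arbitrary compositions. A \emph{word} of length $n\geq1$ is a sequence of patterns $\bP=(P_1,\dots,P_n)$, acting by $\bP(J)=P_1(P_2(\cdots P_n(J)))$. It is \emph{nondegenerate} if every $b(P_k)$ is nonzero. The sequence $(b(P_1),\dots,b(P_n))$ is not quite an invariant of the operator.

\begin{example}\label{ex:cable}
Infecting along $\eta$ by the $(m,1)$-cable of $L$ is the same as infecting by $L$ along a certain $m$-strand cable $\eta^{(m)}$ of $\eta$. Hence
\[
R\bigl(\eta^{(m)},R'(\eta',J)\bigr)=R\bigl(\eta,R'_{(m,1)}(\eta',J)\bigr)\quad\text{for all }J.
\]
If $b$ and $b'$ are the self-linkings of $\eta$ and $\eta'$, the two sides have sequences $(m^2b(t),b'(t))$ and $(b(t),b'(t^m))$; see \cite{LM} for the Blanchfield form of a cable.
\end{example}

We therefore call two sequences in $\Q(t)/\Q[t^{\pm1}]$ \emph{equivalent} if they are related by the moves
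\begin{equation}\label{eq:move}
(\dots,b_k(t),b_{k+1}(t),\dots)\longleftrightarrow(\dots,m^{-2}b_k(t),b_{k+1}(t^m),\dots),\qquad m=1,2,\dots
\end{equation}
We write $\bP\sim\bQ$ if the self-linking sequences of $\bP$ and $\bQ$ are equivalent. For words of length one this just means equal self-linking.

Our main result, Theorem \ref{thm:main}, implies that pairwise inequivalent nondegenerate words give linearly independent knots. For an odd prime $p$, let $T_p$ be a twist knot with Alexander polynomial $2pt^2-(4p-1)t+2p$. The following special case is easy to state.

\begin{introA}
Let $R$ be a knot with $\Delta_R\neq1$ and at most $c$ crossings. There are patterns $P_m=(R,\eta_m)$, $m\ge1$, such that the knots
\[
P_{m_1}(P_{m_2}(\cdots P_{m_n}(T_p))),
\]
for all $n\geq1$, all $m_1,\dots,m_n\geq 1$ and all primes $p>4^c$, are linearly independent in $\C$. If $R$ is ribbon, those of length $n$ are linearly independent in $\F_n/\F_{n.5}$.
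\end{introA}

In particular the $P_m$ generate a free semigroup of operators, and the orbit of one knot is already independent. The bound on $p$ depends neither on the curves nor on $n$. Some restrictions on the infecting knot cannot be avoided.

\begin{example}
Let $P$ have a ribbon pattern knot and $b(P)\neq0$. Given $J$, the operator $L\mapsto P(-J\#L)$ comes from a pattern with the same self-linking, and it sends $J$ to a slice knot. So the infecting knot must depend on the pattern knots. Next, the operator $P'(L)=-P(-L)$ has $b(P')=-b(P)\neq b(P)$, but $P(J)\#P'(J)$ is slice whenever $J$ has order two. So the infecting knot must also have infinite order.
\end{example}

The method applies even when the self-linking vanishes. Theorem \ref{thm:test} shows that the single knot $T_p$ decides whether a linear relation among infections along curves of depth $n$ holds for \emph{all} infecting knots, modulo a rational version $\FQ_{n.5}$ of $\F_{n.5}$. Hedden and Pinz\'on-Caicedo \cite{HP} conjectured that a satellite operator is either constant or has image of infinite rank, and reduced this to winding number zero. We prove the corresponding statement in each quotient $\C/\FQ_{n.5}$.

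\begin{introB}
Let $P$ be any pattern whose pattern knot has at most $c$ crossings, let $U$ be the unknot, and let $n\ge1$. Either $P(L)\#-P(U)\in\FQ_{n.5}$ for every knot $L$, or the knots $P(T_p)\#-P(U)$, for $p>4^c$ prime, are linearly independent modulo $\FQ_{n.5}$.
\end{introB}

This does not settle their conjecture in $\C$, since an operator might be nonconstant and yet constant modulo every $\FQ_{n.5}$. Theorem \ref{thm:main} also says nothing about infecting knots with monic Alexander polynomial, such as the trefoil.

The towers of cobordisms we use come from \cite{CHL1,CHL2}. The idea of recognizing an axis from the higher-order torsion it carries, and then comparing self-linkings, is Franklin's. Higher-order Blanchfield forms are due to \cite{COT,Lei}, and Davis \cite{D} combined twist knots with an anisotropy argument before us. Those papers conclude with von Neumann $\rho$-invariants and must control the contribution of each pattern knot. We instead show that the pattern knots contribute nothing at a large prime, and that a definite piece of the linking form then cannot bound. The two counting lemmas behind this were suggested by algebraic dynamics: one by the bound of entropy by a determinant \cite{LT}, the other by the principle that positive entropy produces homoclinic points \cite{BGL}. We prove both directly.

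Section \ref{sec:background} collects background. Section \ref{sec:main} states the main theorem and proves it modulo three results, which are established in Section \ref{sec:forms}. Section \ref{sec:946} treats $9_{46}$, and Section \ref{sec:vanish} drops the hypothesis on the self-linking. Section \ref{sec:rho} proves linear independence for Franklin's own infecting knots, in a form that contains her theorem.

\section{Background}\label{sec:background}

\subsection{The solvable filtration}
Write $M_K$ for zero surgery on $K$ and $G^{(k)}_r$ for the rational derived series of a group $G$. For a space $X$ put $\Gamma_k(X)=\pi_1(X)/\pi_1(X)_r^{(k)}$. These groups are poly-(torsion-free abelian), or PTFA. A PTFA group $\Gamma$ is amenable and right orderable, and $\Q\Gamma$ is an Ore domain. We denote its skew field of fractions by $\K$. All modules are right modules.

We use rational solvability \cite[Section 4]{COT}, taken with respect to the rational derived series.

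\begin{definition}
A \emph{rational $n.5$-solution} for $K$ is a compact connected oriented $4$-manifold $V$ with $\partial V=M_K$, $H_1(M_K;\Q)\cong H_1(V;\Q)$ under inclusion, and $b_2(V)=2r$, together with classes
\[
\ell_1,\dots,\ell_r\in H_2(V;\Q\Gamma_{n+1}(V)),\qquad d_1,\dots,d_r\in H_2(V;\Q\Gamma_n(V)),
\]
such that $\ell_i\cdot\ell_j=0$ in $\Q\Gamma_{n+1}(V)$ and $\ell_i\cdot d_j=\delta_{ij}$ in $\Q\Gamma_n(V)$. The set of concordance classes admitting one is denoted $\FQ_{n.5}$.
\end{definition}

The usual gluing arguments show that $\FQ_{n.5}$ is a subgroup of $\C$. It contains $\F_{n.5}$, and a rational $n.5$-solution is a rational $m.5$-solution for $m\le n$.

Let $\pi_1(V)\to\Gamma$ be a nontrivial map to a PTFA group that factors through $\Gamma_{n+1}(V)$. By \cite[Proposition 4.3]{COT}, $H_2(V;\K)$ has dimension $2r$, and the $\ell_j$ remain independent in it because they are independent in $H_2(V;\Q)$. They therefore span a \emph{Lagrangian}, that is, a subspace equal to its own orthogonal complement.

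\subsection{Higher-order Blanchfield forms}
If $\phi:\pi_1(M_K)\to\Gamma$ is a nontrivial map to a PTFA group, then $H_*(M_K;\K)=0$ \cite[Proposition 2.11]{COT}. There is then a linking form $\bl$ on $H_1(M_K;\Q\Gamma)$ with values in $\K/\Q\Gamma$ \cite{COT,Lei}. To compute $\bl(v,x)$, write a cocycle dual to $v$ as the coboundary of a $\K$-valued cochain $u$, and take $u(x)$. The form changes sign with the orientation.

Suppose that $\phi$ has abelian image and sends the meridian to $\mu\neq1$. Then $H_1(M_K;\Q\Gamma)$ is induced from the rational Alexander module by $t\mapsto\mu$, and
\begin{equation}\label{eq:induced}
\bl(x\otimes r,y\otimes s)=\bar r\,\bl_K(x,y)(\mu)\,s
\end{equation}
\cite[Theorem 4.7]{Lei}. Self-linkings are symmetric under $t\mapsto t^{-1}$. Since $\Q(\mu)\cap\Q\Gamma=\Q[\mu^{\pm1}]$, a nonzero self-linking stays nonzero after substituting $\mu$.

Let $W$ be a compact connected oriented $4$-manifold with a map $\phi:\pi_1(W)\to\Gamma$. We call $W$ \emph{metabolic} if each boundary component is a zero surgery on which $\phi$ is nontrivial, and we are given $\ell_1,\dots,\ell_r\in H_2(W;\Q\Gamma)$ spanning a Lagrangian of $H_2(W;\K)$. In that case put
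\[
\mathcal P=\{\partial y\mid y\in H_2(W,\partial W;\Q\Gamma),\ \ell_j\cdot y=0\text{ for all }j\}\subset H_1(\partial W;\Q\Gamma).
\]
We have $H_2(W;\K)\cong H_2(W,\partial W;\K)$. Up to sign, $\bl(\partial y,\partial y')$ is the intersection number of the corresponding classes in $H_2(W;\K)$, taken modulo $\Q\Gamma$. Classes orthogonal to all the $\ell_j$ lie in the Lagrangian, so \emph{$\mathcal P$ is isotropic}.

\subsection{Alexander polynomials}
Polynomials $f,g$ are \emph{strongly coprime} if $f(t^u)$ and $g(t^v)$ have no common root for any nonzero integers $u,v$ \cite{CHL2}. For a torsion-free abelian group $A$, we call elements of $\Q A$ \emph{coprime} if they are coprime in the unique factorization domain $\Q A_0$ for every finitely generated $A_0\subset A$ containing their supports. The next observation appears in \cite{CHL2,F}.

\begin{lemma}\label{lem:coprime}
Let $\alpha,\beta\in A$ be nontrivial and let $f,g\in\Q[t^{\pm1}]$ be nonzero. If $f(\alpha)$ and $g(\beta)$ are not coprime, then $\alpha=x^u$ and $\beta=x^v$ for some $x\in A$, and $f(t^u)$ and $g(t^v)$ have a common root.
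\end{lemma}

\begin{proof}
Choose a basis of $A_0$ with first element $x$ and $\alpha=x^u$. The irreducible factors of $f(\alpha)$ are polynomials in $x$. If $\beta\notin\langle x\rangle$, the terms of $g(\beta)$ lie in different cosets of $\langle x\rangle$, so no such factor divides it.
\end{proof}

\begin{definition}
Let $p$ be a prime. A knot $J$ is \emph{$p$-admissible}, with \emph{factor} $\delta$, if $\Delta_J=\delta\delta'$, where $\delta\in\Z[t]$ is irreducible, $\delta$ has a root on the unit circle, $p$ divides the leading coefficient of $\delta$, and $\delta'$ is strongly coprime to $\delta$.
\end{definition}

Such a $\delta$ is primitive and symmetric. We need two further properties.
\begin{itemize}
\item[(D1)] For $m\ge1$, every irreducible factor of $\delta(t^m)$ in $\Z[t]$ has leading coefficient divisible by $p$. Otherwise a root of that factor would be integral over $\Z_{(p)}$. So would its $m$th power, which is a root of $\delta$.
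\item[(D2)] If $\delta(t^u)$ and $\delta(t^v)$ have a common root $z$, then $u=\pm v$. Indeed $z^u$ and $z^v$ are Galois conjugates, so their Weil heights $|u|h(z)$ and $|v|h(z)$ agree. Also $h(z)>0$, since $z$ is not a root of unity.
\end{itemize}
The polynomial $\Delta_{T_p}$ has discriminant $1-8p<0$, so $T_p$ is $p$-admissible. The knot $T_p$ is invertible and has Arf invariant zero. For distinct odd primes $p,q$, the roots of $\Delta_{T_q}$ are units at $p$, so $\Delta_{T_p}$ and $\Delta_{T_q}$ are strongly coprime.

\section{The Main Theorems}\label{sec:main}

Throughout, $c\geq1$ is an integer and $\eps_i=\pm1$. The bound $c$ will apply only to the pattern knots. The infecting curves may be arbitrarily complicated.

\begin{theorem}\label{thm:main}
Let $p>4^c$ be prime, let $J$ be $p$-admissible with factor $\delta$, and let $n\geq1$. Let
\[
K=\eps_1\bP_1(J_1)\#\cdots\#\eps_s\bP_s(J_s),
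\]
where the $\bP_i$ are words of length at least $n$ whose pattern knots have at most $c$ crossings. Suppose that whenever $\bP_i$ has length $n$, either $J_i=J$ or $\Delta_{J_i}$ is strongly coprime to $\delta$. Suppose also that $\bP_1$ is nondegenerate of length $n$ and that $J_1=J$.

If $K\in\FQ_{n.5}$, then there is an index $j$ with $\eps_j=-\eps_1$, $J_j=J$ and $\bP_j\sim\bP_1$.
\end{theorem}

We first record some consequences.

\begin{corollary}\label{cor:indep}
Take any family of pairwise inequivalent nondegenerate words whose pattern knots have at most $c$ crossings.
\begin{enumerate}
\item If $J$ is $p$-admissible for some $p>4^c$, the knots $\bP(J)$ are linearly independent in $\C$.
\item The knots $\bP(T_p)$, as both $\bP$ and the prime $p>4^c$ vary, are linearly independent in $\C$.
\end{enumerate}
In both cases, those of length $n$ are linearly independent modulo $\FQ_{n.5}$, and hence modulo $\F_{n.5}$.
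\end{corollary}

\begin{proof}
Write a nontrivial linear combination as a connected sum in which copies of the same knot have the same sign. Let $n$ be the least length that occurs, and list a summand of that length first. No index $j$ as in Theorem \ref{thm:main} exists, so the sum is not in $\FQ_{n.5}$.
\end{proof}

The infecting knots of the longer words in Theorem \ref{thm:main} are unrestricted. So if $b(P)\ne0$, the knots $P^n(T_p)$ are independent modulo $\langle P^{n+1}(\C)\rangle$. This recovers \cite[Theorem A]{CK} for $n\geq1$.

Equivalence of nondegenerate words is easy to test. Let $e_k$ be the degree of the reduced denominator of $b_k$, and put $e_{n+1}=1$. The moves \eqref{eq:move} preserve each expression $e_{k+1}^2b_k(t^{1/e_k})$. Hence \emph{equivalent sequences with the same degrees $e_k$ are equal}.

\begin{corollary}\label{cor:free}
Let $R$ be a knot with $\Delta_R\neq1$ and at most $c$ crossings. There are patterns $P_m=(R,\eta_m)$, $m\geq 1$, such that the knots $P_{m_1}(\cdots P_{m_n}(T_p))$, for all nonempty finite sequences $(m_k)$ and all primes $p>4^c$, are linearly independent in $\C$. If $R$ is ribbon, those of length $n$ are linearly independent in $\F_n/\F_{n.5}$.
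\end{corollary}

\begin{proof}
If $\bl_R(x,x)$ vanished for all $x$, polarizing with $y$ and with $ty$ would give $(t-t^{-1})\bl_R(x,y)=0$. Since $\Delta_R(\pm1)\ne0$, this contradicts nonsingularity. So some class $\eta$ in the integral Alexander module has self-linking $b\neq0$. Represent $m\eta$ by a curve $\eta_m$, which we may unknot by a homotopy in $S^3-R$. The self-linkings $m^2b$ are distinct and have the same denominator, so distinct words in the $P_m$ are inequivalent. Now apply Corollary \ref{cor:indep}. For $R$ ribbon, the words of length $n$ carry $\F_0$ into $\F_n$ by \cite[Proposition 2.7]{CHL2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin by building a tower of cobordisms. The construction applies to any sum $K=\#_i\,\eps_i\bP_i(J_i)$ with a rational $n.5$-solution $V$.

The \emph{infection cobordism} of $R(\eta,L)$ is obtained from $(M_R\sqcup M_L)\times[0,1]$ by identifying a neighborhood of $\eta$ with the surgery solid torus of $M_L$. It runs from $M_{R(\eta,L)}$ to $M_R\sqcup M_L$. Up to homotopy it is $M_{R(\eta,L)}$ with a $2$-cell attached along the longitude of $L$, and a $3$-cell \cite[Section 2]{CHL1}. By Mayer--Vietoris, it is $\K$-acyclic for any PTFA coefficient system in which $\eta$ is nontrivial.

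Let $(R_{i,k},\eta_{i,k})$ be the $k$th letter of $\bP_i$, and let $b_{i,k}$ be its self-linking. Let $K_{i,k}$ be the result of applying the $k$th and later letters to $J_i$, and let $\mu_{i,k}$ be its meridian. Let $F_{i,k}$ be the infection cobordism of $K_{i,k}=R_{i,k}(\eta_{i,k},K_{i,k+1})$. Connected sum is infection along a meridian, so there is a similar cobordism $E$ from $M_K$ to $\bigsqcup_i\eps_iM_{K_{i,1}}$. Put
\[
Z=V\cup E\cup\bigcup_{i,k}\eps_iF_{i,k},\qquad \pi=\pi_1(Z),\qquad\Gamma_k=\Gamma_k(Z),\qquad A_k=\pi^{(k)}_r/\pi^{(k+1)}_r.
\]
Then $\Gamma_1\cong\Z$, and in it the $\mu_{i,1}$ are nontrivial and agree up to sign. The meridian $\mu_{i,k+1}$ is conjugate to $\eta_{i,k}^{\pm1}$. By induction, $\pi_1(M_{K_{i,k}})$ maps into $\pi^{(k-1)}_r$, and $\eta_{i,k}\in\pi_r^{(k)}$.

For $1\le k\le n+1$, let $W_k\subset Z$ be the union of $V$, $E$ and those $F_{i,l}$ with $\eta_{i,l}\neq1$ in $\Gamma_k$. Once an axis is trivial, all later axes of that word are trivial, so $W_k$ is connected. With coefficients in $\Gamma_k$ it has the following properties.
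\begin{itemize}
\item[(W1)] $W_k$ is metabolic, via the classes $\ell_j$ of $V$. Indeed the attached cobordisms and their ends are $\K$-acyclic.
\item[(W2)] $H_1(W_k;\Q\Gamma_k)\cong H_1(Z;\Q\Gamma_k)$, and this module contains $A_k$. Indeed each omitted $2$-cell is attached along the longitude of a knot whose exterior lifts to the $\Gamma_k$-cover.
\item[(W3)] If $k\le n$, the kernel of $H_1(\partial W_k;\Q\Gamma_k)\to H_1(W_k;\Q\Gamma_k)$ is isotropic. Indeed any relative class $y$ can be replaced by $y-\sum d_j(\ell_j\cdot y)$, so the kernel equals $\mathcal P$.
\end{itemize}

Call a zero surgery $M$ with a coefficient system $\Gamma$ \emph{$p$-small} if each element of $H_1(M;\Q\Gamma)$ is annihilated by a product of nonzero elements of $\Z\Gamma$, each of which has all coefficients less than $p$ in absolute value. The following three statements are proved in Section \ref{sec:forms}.

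\medskip
\noindent{\bf Proposition \ref{prop:match}.} {\sl Let $1\le m\le n$ and suppose that $b_{i,1},\dots,b_{i,m}$ are nonzero. Then $\eta_{i,m}\ne1$ in $A_m$. If moreover $\eps_j=-\eps_i$ and $\eta_{j,m}$ is conjugate to $\eta_{i,m}^{\pm1}$ in $\Gamma_{m+1}$, then $(b_{i,1},\dots,b_{i,m})$ and $(b_{j,1},\dots,b_{j,m})$ are equivalent.}

\medskip
\noindent{\bf Lemma \ref{lem:small}.} {\sl Let $p>4^c$ and let $\phi:\pi_1(M_{K'})\to\Gamma$ be a nontrivial PTFA coefficient system. Suppose $K'$ is obtained from a connected sum of knots with at most $c$ crossings each, by infections along curves that $\phi$ kills. Then $M_{K'}$ is $p$-small.}

\medskip
\noindent{\bf Proposition \ref{prop:cancel}.} {\sl Let $A$ be an abelian normal subgroup of a PTFA group $\Gamma$ with $\Gamma/A$ PTFA. Let $J$ be $p$-admissible with factor $\delta$, and let $W$ be metabolic over $\Gamma$. Suppose each component of $\partial W$ is of one of the following types:
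\begin{itemize}
\item[(i)] it is $p$-small;
\item[(ii)] it is $\pm M_L$, its group maps into $A$, and $\Delta_L$ is strongly coprime to $\delta$;
\item[(iii)] it is $\pm M_J$ and its group maps into $A$.
\end{itemize}
Then each component of type {\rm(iii)} has a partner of type {\rm(iii)} and opposite sign, whose meridian is conjugate in $\Gamma$ to its own meridian or to the inverse. If $J$ is invertible, the components of type {\rm(iii)} can be partitioned into such pairs.}
\medskip

Take $W=W_{n+1}$, $\Gamma=\Gamma_{n+1}$ and $A=A_n$. Each component of $\partial W$ is one of three things. It may be $\eps_iM_{R_{i,k}}$. It may be $\eps_iM_{K_{i,k}}$ with $\eta_{i,k}=1$ in $\Gamma$. Both of these are $p$-small by Lemma \ref{lem:small}. Otherwise it is $\eps_iM_{J_i}$ and all axes of $\bP_i$ are nontrivial in $\Gamma$. This forces $\bP_i$ to have length $n$, so the component is of type (ii) or (iii).

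By Proposition \ref{prop:match}, $\eta_{1,n}\neq1$, so $\eps_1M_{J_1}$ occurs as a component of type (iii). Proposition \ref{prop:cancel} gives $j$ such that $\bP_j$ has length $n$, $J_j=J$, $\eps_j=-\eps_1$, and $\eta_{j,n}$ is conjugate to $\eta_{1,n}^{\pm1}$. By Proposition \ref{prop:match} again, $\bP_j\sim\bP_1$.
\end{proof}

\section{Restrictions from the Linking Forms}\label{sec:forms}

\subsection{Comparing axes}
We keep the notation of the tower $Z$.

\begin{proposition}\label{prop:match}
Let $1\le m\le n$ and suppose that $b_{i,1},\dots,b_{i,m}$ are nonzero. Then $\eta_{i,m}\ne1$ in $A_m$. If moreover $\eps_j=-\eps_i$ and $\eta_{j,m}$ is conjugate to $\eta_{i,m}^{\pm1}$ in $\Gamma_{m+1}$, then $(b_{i,1},\dots,b_{i,m})$ and $(b_{j,1},\dots,b_{j,m})$ are equivalent.
\end{proposition}

\begin{proof}
Suppose $k\le m$ and $\mu_{i,k}\neq1$ in $\Gamma_k$, as is the case for $k=1$. Then $\eps_iM_{K_{i,k}}$ is a component of $\partial W_k$, and its group maps into the abelian group $A_{k-1}$. The knots $K_{i,k}$ and $R_{i,k}$ have the same classical Blanchfield form. So by \eqref{eq:induced}, the class of $\eta_{i,k}$ has self-linking $\eps_ib_{i,k}(\mu_{i,k})\neq0$. By (W3) it survives in $H_1(W_k;\Q\Gamma_k)$, and by (W2) it is nontrivial in $A_k$. Thus $\mu_{i,k+1}\neq1$ in $\Gamma_{k+1}$. The first claim follows by induction.

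For the second claim we construct positive integers $a_k,a_k'$ by downward induction, starting from $a_m=a_m'=1$. We require that $\eta_{i,k}^{a_k}$ be conjugate to $\eta_{j,k}^{\pm a_k'}$ in $\Gamma_{k+1}$.

Suppose this holds for some $k\ge1$. Then $\eta_{j,k}\neq1$ in $A_k$. This forces $\mu_{j,k}\neq1$ in $\Gamma_k$, since otherwise $\pi_1(M_{K_{j,k}})$ would map into $\pi_r^{(k)}$ and its commutator subgroup into $\pi_r^{(k+1)}$. So $M_{K_{i,k}}$ and $M_{K_{j,k}}$ are distinct components of $\partial W_k$, with opposite signs. For some $g\in\Gamma_k$, the class $a_k\eta_{i,k}\mp a_k'\eta_{j,k}g$ dies in $H_1(W_k;\Q\Gamma_k)$. Put $\mu=\mu_{i,k}$ and $\mu'=g^{-1}\mu_{j,k}g$, both in $A_{k-1}$. By (W3) and \eqref{eq:induced},
\[
a_k^2\,b_{i,k}(\mu)-a_k'^{\,2}\,b_{j,k}(\mu')\in\Q A_{k-1}.
\]
Since $b_{i,k}\neq0$, the two denominators are not coprime. By Lemma \ref{lem:coprime}, there are $x\in A_{k-1}$ and positive integers $a_{k-1},a'_{k-1}$ with $\mu=x^{a'_{k-1}}$ and $\mu'=x^{\pm a_{k-1}}$. Therefore
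\begin{equation}\label{eq:match}
a_k'^{\,-2}\,b_{i,k}(t^{a'_{k-1}})=a_k^{-2}\,b_{j,k}(t^{a_{k-1}})\quad\text{in }\Q(t)/\Q[t^{\pm1}].
\end{equation}
Also $\mu^{a_{k-1}}=\mu'^{\,\pm a'_{k-1}}$, which continues the induction. When $k=1$ we have $\mu'=\mu^{\pm1}$, and we take $a_0=a_0'=1$.

Now apply the moves \eqref{eq:move} to the first sequence with multipliers $a'_1,\dots,a'_{m-1}$, and to the second with multipliers $a_1,\dots,a_{m-1}$. By \eqref{eq:match} the results are equal.
\end{proof}

\subsection{Two counting lemmas}
The first lemma is a form of Siegel's lemma. Write $\|\cdot\|$ for the $\ell^1$-norm on $\Z\Gamma$.

\begin{lemma}\label{lem:small}
Let $p>4^c$ and let $\phi:\pi_1(M_{K'})\to\Gamma$ be a nontrivial PTFA coefficient system. Suppose $K'$ is obtained from a connected sum of knots with at most $c$ crossings each, by infections along curves that $\phi$ kills. Then $M_{K'}$ is $p$-small.
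\end{lemma}

\begin{proof}
The exteriors of the infecting knots have trivial coefficients. Collapsing them to solid tori does not change the twisted homology, so we may assume there are no infections.

Let $X$ be the exterior of $K'$ and $\mu$ a meridian. Then $H_1(M_{K'};\Z\Gamma)$ is a quotient of $H_1(X;\Z\Gamma)$, which embeds in $H_1(X,\mu;\Z\Gamma)$ because $\phi(\mu)\ne1$. Wirtinger presentations express the last module as a direct sum of cokernels of square Fox matrices $B$, one for each summand of $K'$. Each $B$ has size $m<c$. Its augmentation is invertible, so $B$ is injective \cite{Str}. Each Wirtinger relator has length four, so the numbers $n_i=\sum_j\|B_{ij}\|\geq 1$ have sum at most $4m$. Hence $\prod n_i\le4^m<p$.

An element of a direct sum can be killed one coordinate at a time. So it suffices to show that for each $v\in(\Z\Gamma)^m$ there is a nonzero $r\in\Z\Gamma$, with coefficients less than $p$ in absolute value, such that $vr\in\operatorname{im}B$.

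Choose an integer $Y$ so large that
\[
Q:=\prod_i\bigl(n_iY+\|v_i\|p\bigr)<pY^m.
\]
Let $S\subset\Gamma$ be a finite set containing the supports of all entries of $v$ and $B$. By amenability there is a finite set $F\subset\Gamma$ with $Q^{|SF|}<(pY^m)^{|F|}$. Consider the pairs $(r,y)\in\Z\Gamma\times(\Z\Gamma)^m$ supported on $F$, where $r$ has coefficients in $[0,p)$ and $y$ has coefficients in $[0,Y)$. There are $(pY^m)^{|F|}$ such pairs.

The vector $vr-By$ is supported on $SF$, and each coefficient of its $i$th entry takes at most $n_iY+\|v_i\|p$ values. So there are at most $Q^{|SF|}$ such vectors, and two pairs give the same one. Their difference is a nonzero pair $(r,y)$ with $vr=By$. Since $B$ is injective, $r\neq0$.
\end{proof}

The second lemma is our substitute for nonsingularity of linking forms over a principal ideal domain.

\begin{lemma}\label{lem:dual}
Let $\Gamma$ be PTFA and let $1\neq\eta\in\Gamma$. Let $\delta=\sum_{j=0}^d\delta_jt^j\in\Z[t]$ be primitive, with $k=|\delta_d|\ge2$. Let $N$ be a finitely presented $\Q\Gamma$-module, and let $x\in N$ have annihilator $\delta(\eta)\Q\Gamma$. Then some homomorphism $N\to\K/\Q\Gamma$ is nonzero on $x$.
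\end{lemma}

\begin{proof}
Present $N$ by an integral matrix $B:(\Z\Gamma)^b\to(\Z\Gamma)^a$. Denote the bases of source and target by $f_j$ and $e_i$, and arrange that $e_1$ represents $x$ and $Bf_1=e_1\delta(\eta)$. By Gauss's lemma, $e_1$ generates a copy of $\Z\Gamma/\delta(\eta)\Z\Gamma$ in the integral cokernel $N_0$ of $B$.

Choose $c_1,\dots,c_q\in\ker B$ spanning the kernel of $B$ over $\K$. It suffices to find a $\Z\Gamma$-linear map $w:(\Z\Gamma)^b\to\Z\Gamma$ with
\begin{equation}\label{eq:w}
w(c_l)=0\ \text{ for all }l,\qquad w(f_1)\notin\Z\Gamma\,\delta(\eta).
\end{equation}
Indeed, then $w=u\circ B$ for a $\K$-linear map $u:\K^a\to\K$, and $u$ induces a map $N\to\K/\Q\Gamma$. We have $u(e_1)\delta(\eta)=w(f_1)$, so $u(e_1)\notin\Q\Gamma$ by Gauss's lemma.

Let $S\subset\Gamma$ be a finite set containing the supports of the entries of the $c_l$. Let $C$ bound the $\ell^1$-norms of the vectors $Bf_j$. For a finite set $F\subset\Gamma$ put $\partial F=\{h\in F\mid SS^{-1}h\not\subset F\}$. By amenability we may choose $F$ with
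\begin{equation}\label{eq:folner}
(2C+1)^{b|\partial F|}<k^{|F|}.
\end{equation}

\emph{Many characters.} We construct functions $s:\Gamma\to[0,1)$ such that
\[
\psi_s(g):=\sum_j\delta_j\,s(\eta^jg)\in\Z\quad\text{for all }g\in\Gamma.
\]
Order each coset $\langle\eta\rangle g$ by the exponent of $\eta$, and start with $s=0$ far in the negative direction. Given the earlier values, exactly $k$ values of $s(\eta^dg)$ make $\psi_s(g)$ an integer. Take the least one if $g\notin F$, and any one if $g\in F$. This gives $k^{|F|}$ functions.

If $s\ne s'$ are two of them, then on some coset there is a first $g$ at which the choices differ. This $g$ lies in $F$. The functions $\psi_s$ and $\psi_{s'}$ agree on the coset before $g$, and
\begin{equation}\label{eq:first}
0<|\psi_s(g)-\psi_{s'}(g)|<k.
\end{equation}

Each $s$ defines a character $\Z\Gamma/\delta(\eta)\Z\Gamma\to\R/\Z$. Extend it to $N_0$, and lift it to an additive map $z_s:(\Z\Gamma)^a\to\R$ with all $z_s(e_ig)\in[0,1)$. Then $\Psi_s=z_s\circ B$ is integer valued and vanishes on $\ker B$. Moreover $|\Psi_s(f_jg)|\le C$ and $\Psi_s(f_1g)=\psi_s(g)$.

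\emph{Truncation.} By \eqref{eq:folner} there are $s\neq s'$ such that $\Psi_s$ and $\Psi_{s'}$ agree on all $f_jg$ with $g\in\partial F$. Let $\Psi$ be the additive map equal to $\Psi_s-\Psi_{s'}$ on the $f_jg$ with $g\in F$, and equal to zero on the other $f_jg$.

We claim that $\Psi(c_lg)=0$ for all $l$ and $g$. The entries of $c_lg$ are supported on $Sg$. If $Sg\subset F$, then $\Psi(c_lg)=(\Psi_s-\Psi_{s'})(c_lg)=0$. Otherwise $Sg\cap F\subset\partial F$, so $\Psi$ vanishes on every term of $c_lg$.

Define $w(v)=\sum_g\Psi(vg)g^{-1}$. The sum is finite, $w$ is $\Z\Gamma$-linear, and $w(c_l)=0$. Suppose $w(f_1)\in\Z\Gamma\,\delta(\eta)$. Applying the involution gives
\[
\sum_{g\in F}\bigl(\psi_s(g)-\psi_{s'}(g)\bigr)g\in\delta(\eta^{-1})\Z\Gamma.
\]
On each coset $\langle\eta\rangle g$, the first nonzero coefficient of an element of $\delta(\eta^{-1})\Z\Gamma$ is divisible by $k$. This contradicts \eqref{eq:first}, and so \eqref{eq:w} holds.
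\end{proof}

\subsection{Cancellation}

\begin{proposition}\label{prop:cancel}
Let $A$ be an abelian normal subgroup of a PTFA group $\Gamma$ with $\Gamma/A$ PTFA. Let $J$ be $p$-admissible with factor $\delta$, and let $W$ be metabolic over $\Gamma$. Suppose each component of $\partial W$ is of one of the types {\rm(i)}, {\rm(ii)}, {\rm(iii)} listed in Section \ref{sec:main}. Then each component of type {\rm(iii)} has a partner of type {\rm(iii)} and opposite sign, whose meridian is conjugate in $\Gamma$ to its own meridian or to the inverse. If $J$ is invertible, the components of type {\rm(iii)} can be partitioned into such pairs.
\end{proposition}

\begin{proof}
Put $\Lambda=\Q\Gamma$, and choose representatives $g_q$ for the cosets $q\in\Gamma/A$. Let $\eta\in A$ be the meridian of a component of type (iii). Let $I$ be the set of components of type (iii) whose meridians are conjugate to $\eta^{\pm1}$. Suppose, for a contradiction, that they all have the same sign.

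Multiply $\delta$ by a power of $t$ so that $\delta(t^{-1})=\delta(t)$. The rational Alexander module of $J$ is the orthogonal sum of $\Q[t^{\pm1}]/(\delta)$ and a module killed by $\delta'$. A generator of the first summand has self-linking $\gamma/\delta$, where $\gamma(t^{-1})=\gamma(t)$ and $\gamma$ is prime to $\delta$. For each $i\in I$, a translate $x_i$ of this generator has annihilator $\delta(\eta)\Lambda$ and self-linking $\pm\gamma(\eta)/\delta(\eta)$. The sign does not depend on $i$. We obtain an orthogonal splitting
\[
H_1(\partial W;\Lambda)=H\oplus H',\qquad H=\bigoplus_{i\in I}x_i\Lambda.
\]

\emph{Step 1: $H$ has no nonzero isotropic element, so $H\cap\mathcal P=0$.}
Let $v=\sum_{i,q}x_ia_{i,q}g_q$ be isotropic, with $a_{i,q}\in\Q A$. Put $\eta_q=g_q^{-1}\eta g_q$ and $a'_{i,q}=g_q^{-1}a_{i,q}g_q$. We compute $\bl(v,v)$ by \eqref{eq:induced} in the subring $\bigoplus_q\operatorname{Frac}(\Q A)g_q$ of $\K$. Its component on the trivial coset gives
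\[
\sum_{i,q}\frac{\gamma(\eta_q)}{\delta(\eta_q)}\,\overline{a'_{i,q}}\,a'_{i,q}\in\Q A.
\]
Fix $q_0$ and put $\theta=\eta_{q_0}$. By Lemma \ref{lem:coprime} and (D2), $\delta(\eta_q)$ is coprime to $\delta(\theta)$ unless $\eta_q=\theta^{\pm1}$. Hence $\delta(\theta)$ divides $\sum\overline{a'_{i,q}}a'_{i,q}$, where the sum is now over those $(i,q)$ with $\eta_q=\theta^{\pm1}$.

Work in a finitely generated subgroup of $A$ with basis $y_1,y_2,\dots$, where $\theta=y_1^m$ and $m\geq1$. Let $\omega$ be a root of $\delta$ on the unit circle. At a unitary character $\chi$ with $\chi(\theta)=\omega$ we get $\sum|\chi(a'_{i,q})|^2=0$. So $a'_{i,q_0}$ vanishes identically in $y_2,y_3,\dots$ whenever $y_1$ is an $m$th root of $\omega$. By Galois conjugation the same holds at every root of $\delta(y_1^m)$, and these roots are simple. Thus $\delta(\theta)$ divides $a'_{i,q_0}$, and $\delta(\eta)$ divides $a_{i,q_0}$. As $q_0$ was arbitrary, $v=0$.

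\emph{Step 2: each element of $H'$ is killed by some $r\in\Lambda$ that acts injectively on $H$.}
The module $H$ is a sum of copies of
\[
\Lambda/\delta(\eta)\Lambda=\bigoplus_q\bigl(\Q A/\delta(\eta)\Q A\bigr)g_q.
\]
The right orderable group $\Gamma/A$ has the unique product property. Therefore a nonzero $r=\sum f_qg_q$ acts injectively on $H$, provided every conjugate of every nonzero $f_q\in\Q A$ is coprime to $\delta(\eta)$.

This proviso holds when $r\in\Z\Gamma$ has coefficients less than $p$ in absolute value. For by (D1) and Gauss's lemma, a nonzero element of $\Z A$ sharing a factor with $\delta(\eta)$ has a nonzero coefficient divisible by $p$. This takes care of the components of type (i).

Every other summand of $H'$ is induced from an Alexander module, and each of its elements is killed by a product of conjugates of an element $f(\zeta)\in\Q A$. Here $\zeta$ is the relevant meridian, and $f=\Delta_L$ for type (ii), $f=\delta'$ for components in $I$, and $f=\delta\delta'$ for the other components of type (iii). In each case all conjugates of $f(\zeta)$ are coprime to $\delta(\eta)$, by Lemma \ref{lem:coprime} and (D2). Killing one summand at a time completes the step.

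\emph{Step 3: $\mathcal P\not\subset H'$.}
Use chains with coefficients in $\Lambda$ on a finite CW pair homotopy equivalent to $(W,\partial W)$. Choose cocycles $\ell_j^*:C_2(W)\to\Lambda$ that vanish on $C_2(\partial W)$ and are dual to the $\ell_j$. Let $N$ be the cokernel of
\[
(\partial,\ell_1^*,\dots,\ell_r^*):C_2(W)\longrightarrow C_1(W)\oplus\Lambda^r.
\]
The natural map $H_1(\partial W;\Lambda)\to N$ has kernel exactly $\mathcal P$. Fix $i\in I$. By Step 1, the image of $x_i$ in $N$ has annihilator $\delta(\eta)\Lambda$.

Apply Lemma \ref{lem:dual}, and lift the resulting homomorphism to the free module $C_1(W)\oplus\Lambda^r$. We obtain a linear map $u:C_1(W)\to\K$ and scalars $\kappa_j\in\K$ such that
\[
w=u\circ\partial+\sum_j\kappa_j\ell_j^*
\]
takes values in $\Lambda$, while $u(x_i)\notin\Lambda$. The cochain $w$ is a cocycle, and $w(\ell_j)=0$ for all $j$. So its Poincar\'e dual $y\in H_2(W,\partial W;\Lambda)$ has $v=\partial y\in\mathcal P$. On $\partial W$, $w$ is the coboundary of $u$. Hence $\bl(v,x_i)=\pm u(x_i)\neq0$, and $v\notin H'$.

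By Step 2, there is $r\in\Lambda$ that kills the $H'$-component of $v$ but not its $H$-component. Then $vr$ is a nonzero element of $H\cap\mathcal P$, contradicting Step 1. This proves the first assertion.

If $J$ is invertible, glue two partners together by a homeomorphism that matches their meridians, with inversion if necessary. Extend $\phi$ by sending the new loop to the conjugating element. Since $M_J$ is $\K$-acyclic, the new manifold is still metabolic, and we may repeat the argument.
\end{proof}

\section{Example: the knot $9_{46}$}\label{sec:946}

The Alexander module of the ribbon knot $R=9_{46}$ is $\Z[\frac12]\alpha\oplus\Z[\frac12]\beta$, where $\alpha$ and $\beta$ encircle the two bands. Franklin \cite[Section 5]{F} computed that
\[
\bl_R(x\alpha+y\beta,\,x\alpha+y\beta)=xy\,b_0,\qquad b_0=\pm\frac{3(t-1)^2}{2t^2-5t+2}.
\]
Consider words of length $n$ with pattern knot $R$ and axes in the classes $x_k\alpha+y_k\beta$. Such a word is nondegenerate exactly when all the products $x_ky_k$ are nonzero. All denominators are then the same, so two such words are equivalent exactly when their sequences of products agree.

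For each nonzero $e\in\Z[\frac12]$, choose any infecting curve $\eta_e$ whose class lies on the hyperbola $xy=e$. Fix one prime $p>4^9$. By Corollary \ref{cor:indep}, the knots
\[
R\bigl(\eta_{e_1},R(\eta_{e_2},\cdots R(\eta_{e_n},T_p)\cdots)\bigr),\qquad(e_1,\dots,e_n)\in\bigl(\Z[\tfrac12]-\{0\}\bigr)^n,
\]
freely generate a free abelian subgroup of $\F_n/\F_{n.5}$, for every $n\geq1$. They are all assembled from the same two knots, so the primary decomposition criterion of \cite{CHL2} does not separate them. The value $e=0$ must be excluded, because $R(\alpha,J)$ is ribbon for every $J$.

\section{When the self-linking may vanish}\label{sec:vanish}

Let $P_i=(R_i,\eta_i)$ be arbitrary patterns, and let $V$ be a rational $n.5$-solution for
\[
K_0\,\#\,\eps_1P_1(L_1)\,\#\cdots\#\,\eps_sP_s(L_s).
\]
We regard $\eta_i$ as the meridian of $L_i$. Call $V$ \emph{balanced} if every $\eta_i$ is trivial in $\Gamma_n(V)$, and the indices can be partitioned into
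\begin{itemize}
\item singletons $\{i\}$ with $\eta_i=1$ in $\Gamma_{n+1}(V)$, and
\item pairs $\{i,j\}$ with $\eps_j=-\eps_i$, $L_j=L_i$, and $\eta_j$ conjugate to $\eta_i^{\pm1}$ in $\Gamma_{n+1}(V)$.
\end{itemize}

\begin{theorem}\label{thm:test}
Let $n\geq1$. Suppose that each $R_i$ has at most $c$ crossings and that $\eta_i\in\pi_1(S^3-R_i)^{(n)}$. Let $p>4^c$ be prime. The following are equivalent.
\begin{enumerate}
\item $\#_i\,\eps_iP_i(T_p)\in\FQ_{n.5}$.
\item $\#_i\,\eps_iP_i(L)\in\FQ_{n.5}$ for every knot $L$.
\item $\#_i\,\eps_iR_i$ has a balanced rational $n.5$-solution.
\end{enumerate}
\end{theorem}

For $n=1$ the condition on the curves is automatic. The proof rests on two lemmas.

\begin{lemma}\label{lem:balanced}
Suppose the $R_i$ have at most $c$ crossings, and $K_0$ is a connected sum of such knots. Suppose $L_i=T_{p_i}$ with $p_i>4^c$, and every $\eta_i$ is trivial in $\Gamma_n(V)$. Then $V$ is balanced.
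\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_{n+1}(V)$, and let $A$ be the kernel of $\Gamma\to\Gamma_n(V)$. The group of each $L_i$ maps into $A$, so its longitude dies in $\Gamma$. Attach to $V$ the infection cobordisms of those $\eta_i$ that are nontrivial in $\Gamma$. The coefficient system extends, and the result is metabolic. Its boundary consists of the corresponding $\eps_iM_{L_i}$ and one further component, which is $p_i$-small for all $i$ by Lemma \ref{lem:small}. Apply Proposition \ref{prop:cancel} once for each prime that occurs.
\end{proof}

\begin{lemma}\label{lem:replace}
Suppose $V$ is balanced. Let $L_i'$ be any knots with $L_i'=L_j'$ for each pair $\{i,j\}$. Then $K_0\#\eps_1P_1(L_1')\#\cdots\#\eps_sP_s(L_s')$ has a balanced rational $n.5$-solution.
\end{lemma}

\begin{proof}
Put $L_i''=-L_i\#L_i'$. Since $\Omega_3(S^1)=0$, the manifold $M_{L''_i}$ bounds a $4$-manifold $V_i$ whose group is infinite cyclic and generated by the meridian. After adding copies of $\pm\mathbb{CP}^2$, we may assume that its intersection form is odd with signature zero. Represent a basis of $H_2(V_i)$ by spheres, and let $B_i(t)$ be their equivariant intersection matrix. Then $B_i(1)$ is nonsingular and has a Lagrangian. We use the same choices for the two members of a pair.

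As in \cite[Proposition 3.1]{COT2}, glue $\eps_iV_i$ to $V$ by identifying its surgery solid torus with a neighborhood of $\eta_i$. The resulting manifold $V'$ has the same fundamental group as $V$. Its boundary is zero surgery on the sum with $L_i$ replaced by $L_i\#L_i''$. We have $H_2(V')=H_2(V)\oplus\bigoplus H_2(V_i)$, and the new classes have intersection matrices $\eps_iB_i(\eta_i)$. Over $\Gamma_n$ these become $\eps_iB_i(1)$.

For a singleton, the matrix is $\eps_iB_i(1)$ over $\Gamma_{n+1}$ too, so it has a Lagrangian with duals. For a pair, after a change of base path, the matrix is $\pm\bigl(B(t)\oplus-B(t^{\pm1})\bigr)$ evaluated at $t=\eta_i$, where $B=B_i$. Over $\Q(t)$ the hermitian matrix $B(t)$ is congruent to a diagonal matrix whose entries are fixed by $t\mapsto t^{-1}$. So $B(t^{-1})$ is congruent to $B(t)$, and the sum has a Lagrangian over $\Q(t)$. This Lagrangian meets the standard $\Q[t^{\pm1}]$-lattice in a direct summand of half rank. A basis of the summand stays independent at $t=1$, and so it has duals there.

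Thus $V'$ is a rational $n.5$-solution. Finally, attach the zero surgery homology cobordism induced by concordances from $L_i\#L_i''$ to $L_i'$. It contains annuli joining the old axes to the new ones. The rational derived series is functorial, so the result is a balanced solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Assume (1). The axes lie in the $n$th derived subgroup of the group of the satellite \cite[Theorem 8.1]{C}, so any solution is balanced by Lemma \ref{lem:balanced}. Lemma \ref{lem:replace}, with all $L'_i$ unknotted, gives (3). The same lemma shows that (3) implies (2). Clearly (2) implies (1).
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $P$ be any pattern whose pattern knot has at most $c$ crossings, and let $n\ge1$. Either $P(L)\#-P(U)\in\FQ_{n.5}$ for every knot $L$, or the knots $P(T_p)\#-P(U)$, for $p>4^c$ prime, are linearly independent modulo $\FQ_{n.5}$.
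\end{corollary}

\begin{proof}
Suppose a nontrivial combination has a rational $n.5$-solution $V$. Write it so that all copies of a given $P(T_p)$ have the same sign, and collect the copies of $\pm P(U)$ into $K_0$. The axes are trivial in $\Gamma_1(V)$. Suppose they are trivial in $\Gamma_m(V)$ for some $m\le n$. By Lemma \ref{lem:balanced}, $V$ is balanced as an $m.5$-solution. The signs allow no pairs, so the axes are trivial in $\Gamma_{m+1}(V)$.

By induction, $V$ is balanced as an $n.5$-solution, with only singletons. Use Lemma \ref{lem:replace} to replace one infecting knot by $L$ and all the others by $U$. The resulting knot is concordant to $\pm(P(L)\#-P(U))$.
\end{proof}

\section{When the infecting knot is built from large signatures}\label{sec:rho}

We finish with the infecting knots used in \cite{F}. We need the following standard properties of the von Neumann $\rho$-invariant for PTFA coefficient systems; see \cite[Section 2]{CHL1}. The $\rho$-invariants of the boundary components of a $4$-manifold add up to its $L^2$-signature defect. This defect is additive under gluing, and it vanishes for infection cobordisms. It also vanishes when the twisted and untwisted intersection forms both have Lagrangians.

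If $\phi$ has infinite cyclic image, then $\rho(M_K,\phi)$ is the average $\rho_0(K)$ of the Levine--Tristram signature. If $\phi$ is trivial, it is zero. Finally, $|\rho(M_K,\phi)|$ is bounded by a constant $C_K$ independent of $\phi$ \cite{CG}.

\begin{theorem}\label{thm:rho}
Let $J=R(\beta,J_0)$ with $\bl_R(\beta,\beta)\ne0$. Let $\bP_1,\dots,\bP_s$ and $\bQ_1,\dots,\bQ_{s'}$ be words of length $n$, where $s\ge\max(s',1)$ and the $\bP_i$ are nondegenerate. Let $C$ bound the constants $C_{R'}$ of all their pattern knots $R'$. For each $j$, let $L_j$ be a knot with $\rho_0(L_j)=0$ such that either
\begin{enumerate}
\item $\Delta_{L_j}$ and $\Delta_R$ are strongly coprime, or
\item $\Delta_{L_j}(t^u)$ and $\Delta_R(t^v)$ have a common root only if $u=\pm v$, and $\bQ_j\not\sim\bP_i$ for all $i$.
\end{enumerate}
If $|\rho_0(J_0)|>C_R+2nC$, then $\bigl(\#_i\,\bP_i(J)\bigr)\#-\bigl(\#_j\,\bQ_j(L_j)\bigr)\notin\FQ_{(n+1).5}$.
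\end{theorem}

The case $n=s=s'=1$ contains \cite[Theorem 3.1]{F}, with the same constant. Suppose next that $R$ is ribbon and $\Delta_R=(kt-k-1)((k+1)t-k)$ with $k\geq1$, as in \cite{F}. Then we may take every $L_j=J$. Changing the sign of a linear combination if necessary, we can always arrange $s\ge s'$. So for this $J$, pairwise inequivalent nondegenerate words of length $n$ give knots that are linearly independent modulo $\F_{(n+1).5}$. In particular, Franklin's knots with distinct nonzero self-linking are independent in $\F_2/\F_{2.5}$.

\begin{proof}
Suppose there is a rational $(n+1).5$-solution $V$. Form the tower $Z$ of Section \ref{sec:main}, treating $(R,\beta)$ as an extra last letter of each $\bP_i$. Put $\Gamma=\Gamma_{n+1}$. Let $\theta_i,\zeta_j\in A_n$ be the $n$th axes of $\bP_i$ and $\bQ_j$. By Proposition \ref{prop:match}, $\theta_i\neq1$.

Let $S\subset\Q A_n$ be the multiplicative set generated by all $\Gamma$-conjugates of the elements $\Delta_{L_j}(\zeta_j)$. If $\zeta_j=1$ such an element is a unit. Otherwise Lemma \ref{lem:coprime}, Proposition \ref{prop:match} and the hypotheses show that it is coprime to $\Delta_R(\theta_i)$. So every element of $S$ is coprime to every $\Delta_R(\theta_i)$.

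The $S$-torsion elements form a submodule of $H_1(Z;\Q\Gamma)$. Let $G\subset\pi_r^{(n+1)}$ be its preimage. Then $\pi/G$ is a PTFA quotient of $\Gamma_{n+2}$. With this coefficient system the signature defect of $Z$ is zero.

The group of $M_{L_j}$ has abelian image in $\pi/G$. If $\zeta_j\ne1$, this is because its Alexander module is $S$-torsion. If $\zeta_j=1$, it is because the group maps into $\pi_r^{(n+1)}$. So $M_{L_j}$ contributes $0$.

The group of the $i$th copy of $M_{J_0}$ maps into $\pi_r^{(n+1)}$, so it too has abelian image. Its meridian is the $i$th copy $\beta_i$ of $\beta$. Suppose $\beta_i\in G$, so that $\beta_i\sigma=0$ in $H_1(Z;\Q\Gamma)$ for some $\sigma\in S$. Since $V$ is a rational $(n+1).5$-solution, (W2) and (W3) apply to $W_{n+1}$. They give
\[
\bar\sigma\,\bl_R(\beta,\beta)(\theta_i)\,\sigma\in\Q A_n.
\]
This is impossible, because $\sigma$ and $\bar\sigma$ are coprime to $\Delta_R(\theta_i)$ and $\bl_R(\beta,\beta)\ne0$. So each of the $s$ copies of $M_{J_0}$ contributes $\rho_0(J_0)$.

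The rest of $\partial Z$ consists of $s$ copies of $M_R$ and $(s+s')n$ zero surgeries on pattern knots. Therefore
\[
s\,|\rho_0(J_0)|\le sC_R+(s+s')nC\le s(C_R+2nC),
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} S. Barbieri, F. Garc\'ia-Ramos and H. Li. Markovian properties of continuous group actions: algebraic actions, entropy and the homoclinic group. arXiv:1911.00785.

\bibitem{Cha} J. C. Cha. Amenable $L^2$-theoretic methods and knot concordance. \emph{Int. Math. Res. Not.}, 2014.

\bibitem{CK} J. C. Cha and T. Kim. Iterated satellite operators on the knot concordance group. arXiv:2402.04629.

\bibitem{CG} J. Cheeger and M. Gromov. Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds. \emph{J. Differential Geom.}, 21:1--34, 1985.

\bibitem{C} T. D. Cochran. Noncommutative knot theory. \emph{Algebr. Geom. Topol.}, 4:347--398, 2004.

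\bibitem{CDR} T. D. Cochran, C. W. Davis and A. Ray. Injectivity of satellite operators in knot concordance. \emph{J. Topol.}, 7:948--964, 2014.

\bibitem{CHL1} T. D. Cochran, S. Harvey and C. Leidy. Knot concordance and higher-order Blanchfield duality. \emph{Geom. Topol.}, 13:1419--1482, 2009.

\bibitem{CHL2} T. D. Cochran, S. Harvey and C. Leidy. Primary decomposition and the fractal nature of knot concordance. \emph{Math. Ann.}, 351:443--508, 2011.

\bibitem{COT} T. D. Cochran, K. E. Orr and P. Teichner. Knot concordance, Whitney towers and $L^2$-signatures. \emph{Ann. of Math. (2)}, 157:433--519, 2003.

\bibitem{COT2} T. D. Cochran, K. E. Orr and P. Teichner. Structure in the classical knot concordance group. \emph{Comment. Math. Helv.}, 79:105--123, 2004.

\bibitem{D} C. W. Davis. Linear independence of knots arising from iterated infection without the use of Tristram--Levine signatures. arXiv:1108.4477.

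\bibitem{F} B. D. Franklin. The effect of infecting curves on knot concordance. arXiv:1103.0254.

\bibitem{HP} M. Hedden and J. Pinz\'on-Caicedo. Satellites of infinite rank in the smooth concordance group. \emph{Invent. Math.}, 225:131--157, 2021.

\bibitem{Lei} C. Leidy. Higher-order linking forms for knots. \emph{Comment. Math. Helv.}, 81:755--781, 2006.

\bibitem{LT} H. Li and A. Thom. Entropy, determinants, and $L^2$-torsion. \emph{J. Amer. Math. Soc.}, 27:239--292, 2014.

\bibitem{LM} C. Livingston and P. Melvin. Abelian invariants of satellite knots. In \emph{Geometry and Topology}, Lecture Notes in Math. 1167, pages 217--227. Springer, 1985.

\bibitem{Str} R. Strebel. Homological methods applied to the derived series of groups. \emph{Comment. Math. Helv.}, 49:302--332, 1974.

\end{thebibliography}

\end{document}
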